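\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[a4paper,textwidth=16cm,textheight=23cm,centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Vq}{\widetilde V_q}
\newcommand{\Wq}{\mathcal V_q}
\newcommand{\K}{\mathcal K^2}
\newcommand{\Ko}{\mathcal K_o^2}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Planar dual quermassintegrals without symmetry]
{The Brunn--Minkowski inequality for planar dual quermassintegrals
without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
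\subjclass[2020]{52A40, 52A10, 34C25}
\keywords{Dual quermassintegral, Brunn--Minkowski inequality, radial center,
weighted Minkowski problem}

\begin{document}

\begin{abstract}
We show that the Brunn--Minkowski inequality for planar dual
quermassintegrals needs no symmetry once each body is measured from its
radial center. It holds for all convex bodies exactly when $0<q\leq4$,
with equality only for homothetic bodies. The indices $q=2$ and $q=4$ give
the classical inequality and Hadwiger's inequality for the polar moment of
inertia; we treat the intervals $1<q<2$ and $2<q<4$. The main step extends
Minkowski's existence and uniqueness theorem to the weight $|x|^{q-2}$, in
the sharp range, by counting closed solutions of an ordinary differential
equation. We also prove that the radial center of a planar convex body is
unique for every order $q\neq2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

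The Brunn--Minkowski inequality applies to arbitrary convex bodies, and its
equality case gives the uniqueness in Minkowski's theorem on surface area
measures; see \cite{Schneider}. Many of its extensions to other functionals
are known only for origin-symmetric bodies. This paper removes the symmetry
assumption for the dual quermassintegrals in the plane.

These functionals were introduced by Lutwak \cite{Lutwak1975}. Their first
variations are the dual curvature measures of Huang, Lutwak, Yang, and Zhang
\cite{HLYZ}, and their concavity under Minkowski addition governs uniqueness
in the corresponding Minkowski problems \cite{HYZ,LYZ}. Let $\K$ be the set
of planar convex bodies with nonempty interior, and let $\Ko$ consist of
those having the origin as an interior point. For $q>0$ we put
\[
 \Vq(K)=\int_K|x|^{q-2}\dd x ,
\]
which equals $\frac1q\int_{\Sone}\rho_K^q$ when $K\in\Ko$ has radial function
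$\rho_K$. The inequality in question is
\begin{equation}\label{eq:fixed}
 \Vq\bigl((1-\lambda)K+\lambda L\bigr)^{1/q}
 \geq(1-\lambda)\Vq(K)^{1/q}+\lambda\Vq(L)^{1/q},
 \qquad 0\leq\lambda\leq1,
\end{equation}
together with its analogue for the weight $|x|^{q-n}$ in $\R^n$.

For origin-symmetric bodies the sharp range is now known. Sadovsky and Zhang
\cite{SZ} proved the inequality for $0<q\leq n$. Li, Wan, and Zhang
\cite{LWZ} showed that it holds at $q=n+2$ and fails for $q>n+2$, and they
conjectured that it holds in between. Tao \cite{Tao} proved the conjecture
in the plane, and Hu \cite{Hu} then proved it in every dimension.

Much less is known without symmetry. Xi and Zhang \cite{XiZhang} proved
\eqref{eq:fixed} on $\Ko$ for $0<q\leq1$. For $q>2$ it already fails for two
translates of a disk \cite{LWZ}. This failure reflects the position of the
bodies and not their shape. Indeed, Hadwiger \cite{Hadwiger} proved in 1956
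that the inequality for $q=4$ holds for all convex bodies if the moment of
inertia of each body is taken about its centroid, the point where that moment
is least. A choice of position also replaces symmetry in the centered
logarithmic inequality of Liu, Sun, and Xiong \cite{LSX}.

We follow Hadwiger's choice for every index. For $K\in\K$ define
\begin{equation}\label{eq:def}
 \Wq(K)=
 \begin{cases}
  \displaystyle\max_{z\in\R^2}\Vq(K-z),&0<q\leq2,\\[6pt]
  \displaystyle\min_{z\in\R^2}\Vq(K-z),&q\geq2.
 \end{cases}
\end{equation}
Then $\mathcal V_2$ is area and $\mathcal V_4$ is Hadwiger's functional. The
value $\mathcal V_3(K)$ is the total distance from $K$ to its Fermat--Weber
point. For $q\neq2$, a point at which the extremum is attained is a
\emph{radial center of order $q$}. Radial centers were introduced by
Moszy\'nska \cite{Mos} and studied further in \cite{HMP,OHara}. In the plane
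they are unique for $q\leq1$ and for $q\geq3$; the intermediate orders are
left open in \cite{OHara}.

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $q>0$. The inequality
\begin{equation}\label{eq:bm}
 \Wq\bigl((1-\lambda)K+\lambda L\bigr)^{1/q}
 \geq(1-\lambda)\Wq(K)^{1/q}+\lambda\Wq(L)^{1/q}
\end{equation}
holds for all $K,L\in\K$ and $0\leq\lambda\leq1$ if and only if $q\leq4$. In
this range, equality holds for some $0<\lambda<1$ if and only if $K$ and $L$
are homothetic.
\end{theorem}

\begin{theorem}\label{thm:center}
Let $q>0$ and $q\neq2$. Every $K\in\K$ has exactly one radial center
$z_q(K)$, and it lies in the interior of $K$. If $q>1$, it is the only
critical point of $z\mapsto\Vq(K-z)$, and it is nondegenerate.
\end{theorem}

In particular $\Wq=\Vq$ on origin-symmetric bodies, so
Theorem~\ref{thm:main} contains the case of Minkowski addition in \cite{Tao}.
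Dropping the symmetry does not shorten the range of indices. Moreover,
$\Vq\geq\Wq$ for $q>2$. Hence for $2<q\leq4$ the original inequality
\eqref{eq:fixed} holds whenever $z_q(K)=z_q(L)=0$.

We deduce Theorem~\ref{thm:main} from a weighted version of Minkowski's
theorem. If $0\notin\partial K$, define a measure $S_q(K,\cdot)$ on $\Sone$ by
\[
 \int_{\Sone}g\dd S_q(K,\cdot)=\int_{\partial K}g(\nu(x))\,|x|^{q-2}\dd s(x),
\]
where $\nu$ is the outer unit normal and $s$ is arc length. Up to a constant,
this is the $(1,q)$-th dual curvature measure of \cite{LYZ}. Call a finite
Borel measure $\sigma$ on $\Sone$ \emph{admissible} if it satisfies
Minkowski's conditions
\[
 \int_{\Sone}u\dd\sigma(u)=0,\qquad
 \int_{\Sone}|\ip ue|\dd\sigma(u)>0\quad\text{for every }e\in\Sone .
\]

\begin{theorem}\label{thm:minkowski}
Let $q>1$ and $q\neq2$. Every admissible measure equals $S_q(K,\cdot)$ for
some $K\in\Ko$. The body $K$ is unique for every admissible measure if and
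only if $q\leq4$.
\end{theorem}

The existence statement follows from a standard variational argument, and
the content of the theorem is the uniqueness. Neither the measure nor the
body is assumed to be even or smooth.

The proof starts from the observation that $S_q(K,\cdot)$ has barycenter zero
exactly when the origin is the radial center of $K$. The boundary of a
solution is a closed orbit of an equation $Z'=|Z|^{2-q}T$, where the unit
vector $T$ is determined by the measure. Linearizing along such an orbit
gives a periodic Sturm--Liouville equation, and we show that it has no
nonzero periodic solution. Solutions with four or more zeros are excluded by
the estimate for short intervals found by Tao \cite[Lemma~5.3]{Tao}, of which
we give a short proof. Solutions with two zeros cannot occur in the symmetric
setting of \cite{Tao}. Here they are excluded by the barycenter condition,
through a sign lemma that also yields Theorem~\ref{thm:center}. The number of
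closed orbits is therefore constant as the measure is deformed to the uniform
one, in the spirit of Alexandrov's mapping lemma \cite{Alexandrov}. At the
uniform measure this number is one. The inequality and its equality case
then follow together, with no approximation by smooth bodies.

The argument is two-dimensional. We expect Theorem~\ref{thm:main} to hold in
$\R^n$ for $0<q\leq n+2$, but we do not prove this for $n\geq3$.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:low} disposes
of $0<q\leq1$. Section~\ref{sec:center} treats radial centers and the
variational problem for $q>1$. Section~\ref{sec:interior} contains the main
argument, for $1<q<4$. The indices $q\geq4$ are discussed in
Section~\ref{sec:endpoint}, where the proofs of the three theorems are
assembled.

\section{Preliminaries}\label{sec:prelim}

General background can be found in \cite{Schneider}. We identify $\R^2$ with
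$\mathbb C$ and write $u(\phi)=e^{i\phi}$. Functions on $\Sone$ are regarded
as $2\pi$-periodic functions of $\phi$, and an integral in $\phi$ without
limits is taken over one period. The unit disk is $B^2$ and the support
function of $K$ is $h_K$. Throughout,
\[
 \alpha=q-2,\qquad P_K(z)=\Vq(K-z)=\int_K|x-z|^\alpha\dd x .
\]

Since $|x|^\alpha$ is locally integrable, $P_K(z)$ is jointly continuous in
$z$ and in the compact convex set $K$. If $z\notin K$, the point of $K$
nearest to $z$ is strictly closer than $z$ to every point of $K$. Hence the
extremum in \eqref{eq:def} is attained, and all radial centers of a body lie
in that body. It follows that $\Wq$ is continuous on compact convex sets,
and that it vanishes exactly on those with empty interior. It is translation
invariant and homogeneous of degree $q$. Thus homothetic bodies always give
equality in \eqref{eq:bm}.

For $K\in\Ko$, let $v=1/\rho_K$, the support function of the polar body. It
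is positive and Lipschitz, and $v'$ has bounded variation. The distribution
\[
 \kappa=v''+v
\]
is the surface area measure of the polar body. It is therefore a nonnegative
measure whose support has at least three points. Put
\[
 X=\frac uv,\qquad y=(v+iv')u .
\]
The curve $X$ parametrizes $\partial K$ by the polar angle, and direct
computation gives
\begin{equation}\label{eq:polar}
 X'=\Bigl(i-\frac{v'}v\Bigr)X,\qquad
 \nu\dd s=v^{-2}y\dd\phi,\qquad
 \mathrm dy=iu\dd\kappa .
\end{equation}

The measure $S_q(K,\cdot)$ is homogeneous of degree $q-1$ in $K$, and it has
the same null sets as the surface area measure of $K$. The divergence theorem
gives
\begin{equation}\label{eq:euler}
 \int_{\Sone}h_K\dd S_q(K,\cdot)=q\Vq(K),\qquad K\in\Ko .
\end{equation}
For a positive continuous function $h$ on $\Sone$, let
$[h]=\{x:\ip xe\leq h(e)\text{ for all }e\in\Sone\}$ be its Wulff shape. In
our normalization, the variational formula \cite[Theorem~4.5]{HLYZ} states
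that, for $K\in\Ko$ and $g\in C(\Sone)$,
\begin{equation}\label{eq:hlyz}
 \frac{\mathrm d}{\mathrm dt}\Big|_{t=0}\Vq([h_K+tg])
 =\int_{\Sone}g\dd S_q(K,\cdot).
\end{equation}

\section{\texorpdfstring{The case $0<q\leq1$}{The case 0 < q <= 1}}
\label{sec:low}

In this range we use the theorem of Xi and Zhang \cite[Theorem~A]{XiZhang}:
inequality \eqref{eq:fixed} holds for $K,L\in\Ko$, with equality for
$0<\lambda<1$ only if $L=cK$ for some $c>0$. To apply it, we check that radial
centers are interior points.

\begin{proposition}\label{prop:low}
Let $0<q\leq1$. Every $K\in\K$ has a unique radial center, which is an
interior point. Inequality \eqref{eq:bm} holds, with equality for
$0<\lambda<1$ only for homothetic bodies.
\end{proposition}

\begin{proof}
Suppose that $0\in\partial K$. Choose a disk $z+rB^2\subset K$ and let
$R=\max_{x\in K}|x|$. For small $t>0$ and $\varepsilon=tr/(1-t)$, convexity
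gives
\[
 K-tz\supset(1-t)(K+\varepsilon B^2).
\]
For $\varepsilon\leq\varrho\leq R$, the circle $|x|=\varrho$ meets $K$ in a
nonempty subset of a closed half-circle. It therefore contains an arc of
length $\varepsilon$ lying in $(K+\varepsilon B^2)\setminus K$. Consequently
\[
 P_K(tz)\geq(1-t)^q
 \Bigl(P_K(0)+\varepsilon\int_\varepsilon^R\varrho^{q-2}\dd\varrho\Bigr).
\]
The integral tends to infinity as $t\downarrow0$, so $P_K(tz)>P_K(0)$ for
small $t$. Hence no boundary point is a radial center.

Now translate $K$ and $L$ so that the origin is a radial center of each.
Since $\Wq\geq\Vq$, inequality \eqref{eq:bm} and its equality condition follow
from the theorem of Xi and Zhang. If $z_0,z_1$ are radial centers of $K$,
then $K-z_0$ and $K-z_1$ give equality in \eqref{eq:bm}, hence in
\eqref{eq:fixed}. They are thus dilates of equal area, and $z_0=z_1$.
\end{proof}

\section{\texorpdfstring{Radial centers for $q>1$}{Radial centers for q > 1}}
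\label{sec:center}

In this section $q>1$ and $q\neq2$, so that $\alpha>-1$ and $\alpha\neq0$. We
begin with the sign lemma. It says that a nonconstant function with one
increasing arc and one decreasing arc has a nonzero first moment with respect
to any positive density of barycenter zero.

\begin{lemma}\label{lem:sign}
Let $\omega$ be a positive continuous function on $\Sone$ with
$\int\omega u\dd\phi=0$. Let $\phi_0<\phi_1<\phi_0+2\pi$, and let $b$ be a
continuous function on $\Sone$ that is positive on $(\phi_0,\phi_1)$ and
negative on $(\phi_1,\phi_0+2\pi)$. Suppose that $f$ is a periodic function
of bounded variation with $\mathrm df=b\dd\kappa$, where $\kappa$ is a
nonnegative measure whose support has at least three points. Then
\[
 \det\Bigl(\xi,\int f\omega u\dd\phi\Bigr)>0,
 \qquad\text{where}\quad
 \xi=\int_{\phi_0}^{\phi_1}\omega u\dd\phi .
\]
\end{lemma}

\begin{proof}
The barycenter condition gives two expressions
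\[
 \det(u(\phi_0),\xi)
 =\int_{\phi_0}^{\phi_1}\omega\sin(\phi-\phi_0)\dd\phi
 =-\int_{\phi_1}^{\phi_0+2\pi}\omega\sin(\phi-\phi_0)\dd\phi .
\]
The first is positive if $\phi_1-\phi_0\leq\pi$, and the second is positive
otherwise. In particular $\xi\neq0$. Define
\[
 \gamma(\phi)=\int_{\phi_0}^{\phi}\omega(\vartheta)
 \det(u(\vartheta),\xi)\dd\vartheta .
\]
This function is periodic and of class $C^1$. It vanishes at $\phi_0$ and
$\phi_1$, and $\gamma'(\phi_0)>0$. Its derivative has exactly two zeros in a
period. By Rolle's theorem, one of them lies in each of the two open arcs,
and $\gamma$ has no further zeros. Thus $\gamma'(\phi_1)\neq0$, and $\gamma$
has the same sign as $b$ on both arcs. Integration by parts now gives
\[
 \det\Bigl(\xi,\int f\omega u\dd\phi\Bigr)
 =-\int f\gamma'\dd\phi=\int\gamma b\dd\kappa .
\]
The last integral is positive because $\kappa$ is not concentrated on
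$\{\phi_0,\phi_1\}$.
\end{proof}

\begin{proposition}\label{prop:center}
For every $K\in\K$, the function $P_K$ is of class $C^1$ on $\R^2$ and has
exactly one critical point $z_q(K)$. This point is interior to $K$, and
$\alpha D^2P_K$ is positive definite there. It is the unique radial center
of $K$ and depends continuously on $K$.
\end{proposition}

\begin{proof}
\textbf{Step 1.}
Since $\alpha>-1$, the gradient of $|x|^\alpha$ is locally integrable. Hence
$P_K\in C^1(\R^2)$ and
\begin{equation}\label{eq:grad}
 \nabla P_K(z)=-\alpha\int_K|x-z|^{\alpha-2}(x-z)\dd x .
\end{equation}
For $z\notin\partial K$, the divergence theorem turns this into
\begin{equation}\label{eq:grad-boundary}
 \nabla P_K(z)=-\int_{\partial K}|x-z|^\alpha\nu\dd s,
\end{equation}
so $P_K$ is smooth away from $\partial K$. If $z$ is not an interior point of
$K$, there is a unit vector $e$ with $\ip{x-z}e\geq0$ on $K$, and
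\eqref{eq:grad} gives $\ip{\nabla P_K(z)}e\neq0$. All critical points are
therefore interior.

\textbf{Step 2.}
Translate a critical point to the origin. In polar coordinates,
\eqref{eq:grad} becomes
\begin{equation}\label{eq:critical}
 \int v^{-\alpha-1}u\dd\phi=0 .
\end{equation}
Differentiating \eqref{eq:grad-boundary} and using \eqref{eq:polar}, we obtain
\[
 \frac1\alpha D^2P_K(0)e
 =\int_{\partial K}|x|^{\alpha-2}\ip\nu e\,x\dd s
 =\int\ip ye\,v^{-\alpha-1}u\dd\phi .
\]
Let $e=u(\phi_1)$ be a unit eigenvector of the symmetric matrix
$\alpha^{-1}D^2P_K(0)$, with eigenvalue $\mu$. By \eqref{eq:polar}, the
function $f=\ip ye$ satisfies $\mathrm df=\sin(\phi_1-\phi)\dd\kappa$.
Lemma~\ref{lem:sign}, with $\omega=v^{-\alpha-1}$ and $\phi_0=\phi_1-\pi$,
gives $\mu\det(\xi,e)>0$. Since
\[
 \det(\xi,e)=\int_{\phi_1-\pi}^{\phi_1}\omega\sin(\phi_1-\phi)\dd\phi>0,
\]
we conclude that $\mu>0$.

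\textbf{Step 3.}
Every zero of the vector field $\alpha\nabla P_K$ is thus isolated and has
index $+1$. The zeros form a compact set, so they are finite in number. By
\eqref{eq:grad}, the field points outward on a large circle, and its degree
there is one. Hence there is exactly one zero. Every radial center is a
critical point, so the radial center is unique. Its continuity follows from
uniqueness and the joint continuity of $P_K(z)$.
\end{proof}

We call $K$ \emph{centered} if $z_q(K)=0$. By \eqref{eq:grad-boundary} and
Proposition~\ref{prop:center}, a body with $0\notin\partial K$ satisfies
\begin{equation}\label{eq:centered}
 K\text{ is centered}
 \quad\Longleftrightarrow\quad
 \int_{\Sone}u\dd S_q(K,u)=0 .
\end{equation}
In that case $K\in\Ko$ and $S_q(K,\cdot)$ is admissible. The motion of the
center does not affect the first variation.

\begin{lemma}\label{lem:variation}
If $K$ is centered and $g\in C(\Sone)$, then
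\[
 \frac{\mathrm d}{\mathrm dt}\Big|_{t=0}\Wq([h_K+tg])
 =\int_{\Sone}g\dd S_q(K,\cdot).
\]
\end{lemma}

\begin{proof}
Put $K_t=[h_K+tg]$, $z_t=z_q(K_t)$, and $E_t=P_{K_t}-P_K$. The extremal
properties of $0$ and $z_t$ show that $\Wq(K_t)-\Wq(K)$ lies between $E_t(0)$
and $E_t(z_t)$. For some $c>0$ and all small $t$,
\[
 (1-c|t|)K\subset K_t\subset(1+c|t|)K .
\]
The symmetric difference of $K_t$ and $K$ therefore has area $O(|t|)$ and
stays away from the origin. Since $z_t\to0$, we get
$E_t(z_t)-E_t(0)=O(|t||z_t|)=o(t)$. Now apply \eqref{eq:hlyz} to $E_t(0)$.
\end{proof}

\begin{proposition}\label{prop:minimizer}
Let $\sigma$ be admissible. The functional
\[
 \Phi_\sigma(L)=\Wq(L)^{-1/q}\int_{\Sone}h_L\dd\sigma
\]
attains its minimum on $\K$. Every minimizer is homothetic to a body
$M\in\Ko$ with $S_q(M,\cdot)=\sigma$.
\end{proposition}

\begin{proof}
The functional is invariant under translations and dilations. If $L$
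contains a segment of length $D$ in the direction $e$, then
\[
 \int_{\Sone}h_L\dd\sigma\geq\frac D2\int_{\Sone}|\ip ue|\dd\sigma(u)\geq cD,
\]
with $c>0$ depending only on $\sigma$. A minimizing sequence of bodies that
contain the origin and satisfy $\Wq=1$ is therefore bounded. A subsequence
converges to a compact convex set with $\Wq=1$. This set is a body, and it is
a minimizer.

Let $L$ be any minimizer, translated so as to be centered, and let
$g\in C(\Sone)$. Since $h_{[h_L+tg]}\leq h_L+tg$, the function
\[
 t\longmapsto\Wq([h_L+tg])^{-1/q}\int_{\Sone}(h_L+tg)\dd\sigma
\]
has a local minimum at $t=0$. By Lemma~\ref{lem:variation},
\[
 \frac{\int g\dd\sigma}{\int h_L\dd\sigma}
 =\frac{\int g\dd S_q(L,\cdot)}{q\Wq(L)} .
\]
Thus $S_q(L,\cdot)$ is a positive multiple of $\sigma$. As $q\neq1$, a dilate
of $L$ has measure exactly $\sigma$.
\end{proof}

\section{\texorpdfstring{The case $1<q<4$}{The case 1 < q < 4}}
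\label{sec:interior}

We now assume that $1<q<4$ and $q\neq2$. We show first that centered bodies
are infinitesimally rigid, then that the weighted Minkowski problem has only
one solution, and last that this uniqueness implies \eqref{eq:bm}.

The next lemma is equivalent to \cite[Lemma~5.3]{Tao}. The idea of replacing
$v$ by a tangent solution of $s''+s=0$ at the maximum point is taken from
there. An explicit barrier, coming from the limiting exponent $\beta=2$,
shortens the rest of the proof.

\begin{lemma}\label{lem:zeros}
Let $v=1/\rho_K$ with $K\in\Ko$, let $0<\beta<2$, and let $\mu\leq\beta+1$.
Suppose that $A\not\equiv0$, that $A$ and $v^\beta A'$ are of class $C^1$, and
that
\[
 (v^\beta A')'+\mu v^\beta A=0 .
\]
Then consecutive zeros of $A$ are more than $\pi/2$ apart.
\end{lemma}

\begin{proof}
\textbf{Step 1.}
Let $\phi_0<\phi_1$ be consecutive zeros. We may assume that $A>0$ between
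them, with a maximum at $m$. Choose a number $p$ between the one-sided
derivatives of $\log v$ at $m$. After a shift of the angular variable, we may
assume that $0<m<\pi/2$ and $2\cot2m=p$. On $[0,\pi/2]$ define
\[
 s=c_1\cos\phi+c_2\sin\phi,\qquad
 \Psi=\frac{\sin\phi\cos\phi}{s},\qquad
 c_1=\sin^3m,\quad c_2=\cos^3m .
\]
Then $s>0$ and $s'(m)/s(m)=p$. Direct computation gives
\begin{equation}\label{eq:barrier}
 s^2\Psi'=c_1\cos^3\phi-c_2\sin^3\phi,\qquad
 (s^2\Psi')'=-3s^2\Psi,\qquad
 \Psi+\frac{s'}s\Psi'=\frac{c_1c_2}{s^3}.
\end{equation}
In particular, $\Psi'$ is positive on $(0,m)$, zero at $m$, and negative on
$(m,\pi/2)$.

The function $sv'-s'v$ has derivative $s\dd\kappa\geq0$. By the choice of $p$,
it is nonpositive on $(0,m)$ and nonnegative on $(m,\pi/2)$. Therefore
$(v'/v-s'/s)\Psi'\leq0$ almost everywhere. Together with \eqref{eq:barrier},
this gives
\begin{equation}\label{eq:super}
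 \begin{aligned}
 v^{-\beta}(v^\beta\Psi')'+(\beta+1)\Psi
 &\leq\Psi''+\beta\frac{s'}s\Psi'+(\beta+1)\Psi\\
 &=-(2-\beta)\Bigl(\Psi+\frac{s'}s\Psi'\Bigr)<0
 \end{aligned}
\end{equation}
almost everywhere on $(0,\pi/2)$.

\textbf{Step 2.}
The function $W=v^\beta(A'\Psi-A\Psi')$ is Lipschitz and vanishes at $m$. On
$(\phi_0,\phi_1)\cap(0,\pi/2)$, inequality \eqref{eq:super} and
$\mu\leq\beta+1$ give
\[
 W'=-A\bigl((v^\beta\Psi')'+\mu v^\beta\Psi\bigr)>0
 \qquad\text{almost everywhere}.
\]
If $\phi_1\leq\pi/2$, it follows that $W(\phi_1)>0$. This is impossible,
since $W(\phi_1)=(v^\beta A'\Psi)(\phi_1)\leq0$. Similarly, $\phi_0\geq0$
would give $0>W(\phi_0)=(v^\beta A'\Psi)(\phi_0)\geq0$. Hence
$\phi_0<0<\pi/2<\phi_1$.
\end{proof}

Equation \eqref{eq:linear} below describes the infinitesimal deformations of
$\partial K$ that preserve both the tangent directions and the weighted
length element $|x|^\alpha\dd s$.

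\begin{proposition}\label{prop:rigid}
Let $K$ be centered, and let $X=u/v$. The only $2\pi$-periodic Lipschitz map
$Y\colon\R\to\R^2$ satisfying
\begin{equation}\label{eq:linear}
 Y'=-\alpha\,\frac{\ip XY}{|X|^2}\,X'
 \qquad\text{almost everywhere}
\end{equation}
is $Y=0$.
\end{proposition}

\begin{proof}
\textbf{Step 1.}
Write $Y=(a+ib)X$ with $a,b$ real, so that $a=\ip XY/|X|^2$. By
\eqref{eq:polar}, equation \eqref{eq:linear} reads
\[
 a'+ib'=-\bigl((\alpha+1)a+ib\bigr)\Bigl(i-\frac{v'}v\Bigr).
\]
With $a=v^{\alpha+1}A$ and $b=vB$, this becomes
\begin{equation}\label{eq:system}
 A'=v^{-\alpha}B,\qquad B'=-(\alpha+1)v^\alpha A .
\end{equation}
Thus $A$ and $B$ are periodic and of class $C^1$, and
\[
 (v^\alpha A')'+(\alpha+1)v^\alpha A=0,\qquad
 (v^{-\alpha}B')'+(\alpha+1)v^{-\alpha}B=0 .
\]

Suppose that $Y\not\equiv0$. By uniqueness for \eqref{eq:system}, the
functions $A$ and $B$ have no common zero, so all their zeros are simple.
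Rolle's theorem shows that they have the same number $N$ of zeros in a
period. This number is even, and it is positive because
$\int v^{-\alpha}B\dd\phi=0$. Apply Lemma~\ref{lem:zeros} with
$\beta=|\alpha|$ and $\mu=\alpha+1$, to $A$ if $\alpha>0$ and to $B$ if
$\alpha<0$. We obtain $N<4$. Hence $B$ has exactly two zeros and changes sign
at both.

\textbf{Step 2.}
Consider the function of bounded variation
\[
 f=\ip Yy=v^{\alpha+1}A+v'B .
\]
By \eqref{eq:system}, it satisfies $\mathrm df=B\dd\kappa$. Since $K$ is
centered, \eqref{eq:critical} holds, and Lemma~\ref{lem:sign} gives
\begin{equation}\label{eq:nonzero}
 \int fv^{-\alpha-1}u\dd\phi\neq0 .
\end{equation}
On the other hand, two integrations by parts and \eqref{eq:system} give
\begin{align*}
 \int v^{-\alpha-1}v'Bu\dd\phi
 &=\frac1\alpha\int v^{-\alpha}(Bu)'\dd\phi\\
 &=\frac1\alpha\int\bigl(-(\alpha+1)Au+iA'u\bigr)\dd\phi
 =-\int Au\dd\phi .
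\end{align*}
The integral in \eqref{eq:nonzero} is the sum of $\int Au\dd\phi$ and this
one, so it vanishes. This is a contradiction.
\end{proof}

To pass from infinitesimal rigidity to uniqueness, we need bounds on all
solutions.

\begin{lemma}\label{lem:bounds}
For every $\delta>0$ there are $0<r<R$, depending only on $q$ and $\delta$,
with the following property. If $K$ is centered, $S_q(K,\cdot)$ is a
probability measure, and
\[
 \int_{\Sone}|\ip ue|\dd S_q(K,u)\geq\delta
 \qquad\text{for every }e\in\Sone,
\]
then $rB^2\subset K\subset RB^2$.
\end{lemma}

\begin{proof}
Let $D$ be the diameter of $K$ and put $L=D^{-1}K\subset B^2$. The boundary
of $L$ contains a point of norm at least $1/2$, and hence an arc of length
$1/4$ on which $1/4\leq|x|\leq1$. Thus $S_q(L,\Sone)\geq c$ for some
$c=c(q)>0$.

Let $w$ be the minimal width of $L$, attained in the direction $ie$. Along
$\partial L$, the coordinate $t=\ip x{ie}$ satisfies $|t|\leq w$,
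$|t|\leq|x|\leq1$, and $|\mathrm dt|=|\ip\nu e|\dd s$. Almost every value of
$t$ is taken at most twice. Therefore
\[
 c\delta\leq\int_{\partial L}|\ip\nu e|\,|x|^\alpha\dd s
 \leq2\int_{-w}^{w}\max\{1,|t|^\alpha\}\dd t .
\]
Since $\alpha>-1$, this bounds $w$ from below in terms of $q$ and $\delta$.

The bodies $L$ obtained in this way form a family whose closure is compact
and consists of convex bodies. By Proposition~\ref{prop:center}, every body
in the closure is centered and belongs to $\Ko$. Hence they all contain a
common disk $r_0B^2$. It follows that $S_q(L,\Sone)$ lies between two positive
constants. The identity $D^{q-1}S_q(L,\Sone)=1$ then bounds $D$ from above and
below.
\end{proof}

\begin{proposition}\label{prop:unique}
For every admissible $\sigma$, there is exactly one $K\in\Ko$ with
$S_q(K,\cdot)=\sigma$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Reduction to a differential equation.
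By homogeneity, we may assume that $\sigma$ is a probability measure. Regard
it as a measure on $[0,2\pi)$, and set
\[
 \sigma_t=(1-t)\sigma+t\,\frac{\mathrm d\theta}{2\pi},\qquad0\leq t\leq1 .
\]
These measures are admissible, and $\int|\ip ue|\dd\sigma_t\geq\delta$ with
one constant $\delta>0$ for all $t$ and $e$. Let
$\theta_t\colon(0,1)\to[0,2\pi)$ be the quantile function of $\sigma_t$. It is
nondecreasing and carries Lebesgue measure to $\sigma_t$. Put
$T_t=ie^{i\theta_t}$. The distribution functions of $\sigma_t$ depend
continuously on $t$, so $t\mapsto T_t$ is continuous in $L^1(0,1)$.

Let $\mathcal Z_t$ be the set of Lipschitz maps
$Z\colon[0,1]\to\R^2\setminus\{0\}$ with
\begin{equation}\label{eq:ode}
 Z'=|Z|^{-\alpha}T_t\quad\text{almost everywhere},\qquad Z(0)=Z(1).
\end{equation}
Suppose that $K\in\Ko$ and $S_q(K,\cdot)=\sigma_t$. Parametrize $\partial K$
counterclockwise by the weighted length $|x|^\alpha\dd s$, starting from the
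first point at which $u(0)$ is an outer normal. The angle of the normal is
then a nondecreasing function with distribution $\sigma_t$, so it equals
$\theta_t$ almost everywhere. This parametrization belongs to $\mathcal Z_t$.

Conversely, let $Z\in\mathcal Z_t$. This closed curve does not lie in a line,
and its tangent turns monotonically through at most one revolution. It
therefore runs once counterclockwise around the boundary of a convex body
$K$, with outer normal $e^{i\theta_t}$. Equation \eqref{eq:ode} gives
$S_q(K,\cdot)=\sigma_t$. By \eqref{eq:centered}, the body $K$ is centered, and
in particular $K\in\Ko$. It now suffices to prove that $\mathcal Z_0$ has
exactly one element.

\textbf{Step 2.} Local continuation.
Fix $t_0$ and $Z\in\mathcal Z_{t_0}$. For $(t,x)$ near $(t_0,Z(0))$, the
differential equation in \eqref{eq:ode} has a unique solution on $[0,1]$ with
initial value $x$. Denote its final value by $\Pi_t(x)$. By Gronwall's
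inequality, $\Pi_t(x)$ is differentiable in $x$, and both $\Pi_t(x)$ and
$D\Pi_t(x)$ are continuous in $(t,x)$.

A fixed vector of $D\Pi_{t_0}(Z(0))$ is the initial value of a solution of
\[
 Y'=-\alpha|Z|^{-\alpha-2}\ip ZY\,T_{t_0}
   =-\alpha\,\frac{\ip ZY}{|Z|^2}\,Z',\qquad Y(0)=Y(1).
\]
The last form of this equation is unchanged by reparametrization. Since $Z$
bounds a body in $\Ko$, the polar angle is a bi-Lipschitz parameter on it, and
we arrive at \eqref{eq:linear}. Proposition~\ref{prop:rigid} gives $Y=0$.
Hence $I-D\Pi_{t_0}(Z(0))$ is invertible. By the implicit function theorem,
some neighborhood of $Z$ contains exactly one element of $\mathcal Z_t$ for
every $t$ close to $t_0$.

\textbf{Step 3.} Counting.
By Lemma~\ref{lem:bounds}, we have $r\leq|Z|\leq R$ for all $t$ and all
$Z\in\mathcal Z_t$. These curves are uniformly Lipschitz, so the set of pairs
$(t,Z)$ with $Z\in\mathcal Z_t$ is compact in the uniform topology. Together
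with Step~2, this shows that the number of elements of $\mathcal Z_t$ is
finite and locally constant in $t$. It is therefore constant.

At $t=1$ we have $T_1(\tau)=ie^{2\pi i\tau}$. If $Z\in\mathcal Z_1$ is
extended periodically, then
$\tau\mapsto e^{-2\pi i\vartheta}Z(\tau+\vartheta)$ belongs to $\mathcal Z_1$
for every $\vartheta$. This is a continuous family in a finite set, so it is
constant, and $Z(\tau)=e^{2\pi i\tau}Z(0)$. Such a curve solves
\eqref{eq:ode} precisely when $2\pi Z(0)=|Z(0)|^{-\alpha}$, that is, when
$Z(0)=(2\pi)^{-1/(\alpha+1)}$. Thus $\mathcal Z_1$ has exactly one element,
and so does $\mathcal Z_0$.
\end{proof}

\begin{theorem}\label{thm:interior}
Let $1<q<4$ and $q\neq2$. If $K$ is centered and $L\in\K$, then
\begin{equation}\label{eq:first}
 \int_{\Sone}h_L\dd S_q(K,\cdot)\geq q\,\Wq(K)^{1-1/q}\,\Wq(L)^{1/q},
\end{equation}
with equality if and only if $L$ is homothetic to $K$. Inequality
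\eqref{eq:bm} holds for all $K,L\in\K$, with equality for $0<\lambda<1$ if
and only if $K$ and $L$ are homothetic.
\end{theorem}

\begin{proof}
The measure $\sigma=S_q(K,\cdot)$ is admissible. By
Propositions~\ref{prop:minimizer} and~\ref{prop:unique}, the minimizers of
$\Phi_\sigma$ are exactly the bodies homothetic to $K$. By \eqref{eq:euler},
the minimum is $\Phi_\sigma(K)=q\Wq(K)^{1-1/q}$. This proves \eqref{eq:first}
and its equality condition.

Now let $K,L\in\K$ be arbitrary. Translate both by the same vector so that
$M=(1-\lambda)K+\lambda L$ is centered. Then \eqref{eq:euler} and
\eqref{eq:first} give
\begin{align*}
 q\Wq(M)
 &=(1-\lambda)\int_{\Sone}h_K\dd S_q(M,\cdot)
   +\lambda\int_{\Sone}h_L\dd S_q(M,\cdot)\\
 &\geq q\Wq(M)^{1-1/q}
   \bigl((1-\lambda)\Wq(K)^{1/q}+\lambda\Wq(L)^{1/q}\bigr),
\end{align*}
which is \eqref{eq:bm}. For $0<\lambda<1$, equality holds exactly when both
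$K$ and $L$ are homothetic to $M$.
\end{proof}

\begin{remark}
Taking either body in \eqref{eq:first} to be a disk gives two isoperimetric
inequalities for every $K\in\K$. If $\varrho$ is the radius of the disk with
the same value of $\Wq$ as $K$, then
\[
 \int_{\partial K}|x-z_q(K)|^{q-2}\dd s\geq2\pi\varrho^{\,q-1},
 \qquad
 \int_{\partial K}\mathrm ds\geq2\pi\varrho .
\]
In each of them, equality holds only for disks.
\end{remark}

\section{The endpoint and sharpness}\label{sec:endpoint}

At $q=4$, the barrier in Lemma~\ref{lem:zeros} is no longer a strict
supersolution. We rely instead on Hadwiger's theorem \cite{Hadwiger}, stated
with its equality condition in \cite[Theorem~5.1]{LWZ}. In the plane it says
that the fourth root of the polar moment of inertia about the centroid is
superadditive under Minkowski addition, with equality only for homothetic
bodies. This moment is $\mathcal V_4$.

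\begin{proposition}\label{prop:four}
For $q=4$, inequality \eqref{eq:bm} holds, with equality for $0<\lambda<1$
only for homothetic bodies. For each admissible $\sigma$, at most one
$K\in\Ko$ satisfies $S_4(K,\cdot)=\sigma$.
\end{proposition}

\begin{proof}
The first assertion is Hadwiger's theorem. For the second, suppose that
$K,L\in\Ko$ both have measure $\sigma$. By \eqref{eq:centered}, both are
centered. The function
\[
 G(t)=\mathcal V_4\bigl((1-t)K+tL\bigr)^{1/4}
\]
is concave on $[0,1]$. Lemma~\ref{lem:variation} with $g=h_L-h_K$, together
with \eqref{eq:euler}, gives
\[
 G'(0)=\frac{G(1)^4-G(0)^4}{G(0)^3},
 \qquad
 G'(1)=\frac{G(1)^4-G(0)^4}{G(1)^3},
\]
the second formula following from the first by exchanging $K$ and $L$. If
$G(1)>G(0)$, then
\[
 G'(1)=G(1)-\frac{G(0)^4}{G(1)^3}>G(1)-G(0),
\]
which contradicts concavity. By symmetry, $G(0)=G(1)$. Then $G'(0)=0$, so the
concave function $G$ is constant, and $K$ and $L$ are homothetic. They are
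centered and have the same value of $\mathcal V_4$, so they coincide.
\end{proof}

Beyond the endpoint, the rectangles of \cite[Section~4.1]{LWZ} give
counterexamples to both the inequality and the uniqueness.

\begin{proposition}\label{prop:sharp}
Let $q>4$. Then \eqref{eq:bm} fails at $\lambda=1/2$ for a pair of rectangles,
and some admissible measure is $S_q(K,\cdot)$ for two different bodies
$K\in\Ko$.
\end{proposition}

\begin{proof}
For $|t|<1$, let $C_t=[-1-t,1+t]\times[-1+t,1-t]$. These bodies are centered,
by symmetry and Proposition~\ref{prop:center}. The function
$F(t)=\Wq(C_t)=\Vq(C_t)$ is smooth and even, and differentiation gives
\[
 F''(0)=8\Bigl(\alpha\int_0^1(1+\eta^2)^{\alpha/2-1}\dd\eta
 -2^{\alpha/2}\Bigr).
\]
Here $\alpha>2$, and $1+\eta^2>2\eta$ on $(0,1)$. Since
$\alpha\int_0^1(2\eta)^{\alpha/2-1}\dd\eta=2^{\alpha/2}$, we have $F''(0)>0$.
Thus $F(t)=F(-t)>F(0)$ for small $t\neq0$, although
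$C_0=\frac12C_t+\frac12C_{-t}$. This violates \eqref{eq:bm}.

The measure $\sigma=S_q(C_0,\cdot)$ consists of four equal atoms, so
$\int h_{C_t}\dd\sigma$ does not depend on $t$. Hence
$\Phi_\sigma(C_t)<\Phi_\sigma(C_0)$ for small $t\neq0$, and $C_0$ is not a
minimizer. Proposition~\ref{prop:minimizer} provides a body with measure
$\sigma$ that is not homothetic to $C_0$.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm:main}, \ref{thm:center},
and~\ref{thm:minkowski}]
The inequality and its equality condition are given by
Proposition~\ref{prop:low} for $0<q\leq1$, by the classical Brunn--Minkowski
theorem for $q=2$, by Theorem~\ref{thm:interior} for the other indices in
$(1,4)$, and by Proposition~\ref{prop:four} for $q=4$. For $q>4$ the
inequality fails by Proposition~\ref{prop:sharp}. This proves
Theorem~\ref{thm:main}.

Theorem~\ref{thm:center} combines Propositions~\ref{prop:low}
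and~\ref{prop:center}. In Theorem~\ref{thm:minkowski}, existence follows from
Proposition~\ref{prop:minimizer}. Uniqueness for $q\leq4$ follows from
Propositions~\ref{prop:unique} and~\ref{prop:four}, and its failure for $q>4$
from Proposition~\ref{prop:sharp}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alexandrov}
A. D. Alexandrov,
\emph{Convex Polyhedra},
Springer, Berlin, 2005.

\bibitem{Hadwiger}
H. Hadwiger,
\emph{Konkave Eik\"orperfunktionale und h\"ohere Tr\"agheitsmomente},
Comment. Math. Helv. \textbf{30} (1956), 285--296.

\bibitem{HMP}
I. Herburt, M. Moszy\'nska, and Z. Peradzy\'nski,
\emph{Remarks on radial centres of convex bodies},
Math. Phys. Anal. Geom. \textbf{8} (2005), 157--172.

\bibitem{Hu}
Y. Hu,
\emph{A Brunn--Minkowski inequality for averaged directional moments},
preprint, arXiv:2612.14125 (2026).

\bibitem{HLYZ}
Y. Huang, E. Lutwak, D. Yang, and G. Zhang,
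\emph{Geometric measures in the dual Brunn--Minkowski theory and their
associated Minkowski problems},
Acta Math. \textbf{216} (2016), no. 2, 325--388.

\bibitem{HYZ}
Y. Huang, D. Yang, and G. Zhang,
\emph{Minkowski problems for geometric measures},
Bull. Amer. Math. Soc. (N.S.) \textbf{62} (2025), no. 3, 359--425.

\bibitem{LWZ}
H. Li, Y. Wan, and Y. Zhang,
\emph{On the Brunn--Minkowski inequality for $q$-th dual quermassintegrals
with $q>n$},
preprint, arXiv:2608.03949 (2026).

\bibitem{LSX}
Y. Liu, Q. Sun, and G. Xiong,
\emph{The centered logarithmic Brunn--Minkowski inequality},
preprint, arXiv:2610.10152 (2026).

\bibitem{Lutwak1975}
E. Lutwak,
\emph{Dual mixed volumes},
Pacific J. Math. \textbf{58} (1975), no. 2, 531--538.

\bibitem{LYZ}
E. Lutwak, D. Yang, and G. Zhang,
\emph{$L_p$ dual curvature measures},
Adv. Math. \textbf{329} (2018), 85--132.

\bibitem{Mos}
M. Moszy\'nska,
\emph{Looking for selectors of star bodies},
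Geom. Dedicata \textbf{81} (2000), 131--147.

\bibitem{OHara}
J. O'Hara,
\emph{Renormalization of potentials and generalized centers},
Adv. in Appl. Math. \textbf{48} (2012), 365--392.

\bibitem{SZ}
S. Sadovsky and G. Zhang,
\emph{Brunn--Minkowski and reverse isoperimetric inequalities for dual
quermassintegrals},
Adv. Math. \textbf{480} (2025), Paper No. 110456.

\bibitem{Schneider}
R. Schneider,
\emph{Convex Bodies: The Brunn--Minkowski Theory},
2nd expanded ed., Cambridge University Press, Cambridge, 2014.

\bibitem{Tao}
J. Tao,
\emph{On the $L_p$ Brunn--Minkowski inequality for planar dual
quermassintegrals},
preprint, arXiv:2610.09636 (2026).

\bibitem{XiZhang}
D. Xi and Z. Zhang,
\emph{The $L_p$ Brunn--Minkowski inequalities for dual quermassintegrals},
Proc. Amer. Math. Soc. \textbf{150} (2022), no. 7, 3075--3086.

\end{thebibliography}
\end{document}
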